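# The Maximum Number of Equilibria of the Kuramoto Model: Sharp Bounds and Index Counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many equilibria can $N$ nonidentical Kuramoto oscillators with uniform all-to-all coupling have? The best general upper bound has been the complex root count $2^N-2$, and the maximum was known only for $N\le4$. We prove that it equals $2^N-\binom{N}{N/2}$ for every even $N$, the value conjectured by Coss, Hauenstein, Hong and Molzahn. For odd $N$ we prove their bound $2^N-\binom{N-1}{(N-1)/2}$ for $N\le7$, and for larger $N$ outside an explicit window of parameters. Inside that window we obtain the subtracted term up to a constant factor, so the maximum is $2^N-\Theta(2^N/\sqrt N)$ for all $N$. We also prove the conjecture of Mehta, Daleo, Dörfler and Hauenstein that equidistant frequencies give $\binom Nj$ equilibria of each small index $j$, and for large $N$ we find the first index at which this formula fails.

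*Introduction.* – Kuramoto's system of phase oscillators [1] is the standard mathematical description of synchronization, and its equilibrium equations also govern lossless power networks [2]. On the complete graph it reads

$$
\dot\theta_i=\omega_i-\frac KN\sum_{j=1}^N\sin(\theta_i-\theta_j),\qquad i=1,\dots,N, \tag{1}
$$

with coupling strength $K>0$ and natural frequencies $\Omega=(\omega_1,\dots,\omega_N)$.

Equilibria exist only if $\sum_i\omega_i=0$, which we assume. We also assume $\Omega\ne0$, because identical oscillators can have continua of equilibria [3]. Equilibria that differ by a common rotation are identified. Let $\mathcal N(K,\Omega)$ be their number, degenerate ones included, and let $M_N$ be its maximum over $K$ and $\Omega$. The *index* of an equilibrium counts the positive eigenvalues of its Jacobian.

In Ref. [4], all equilibria for equidistant frequencies were computed numerically up to $N=18$, where 140,356 were found. The data showed exactly $\binom Nj$ equilibria of index $j$ up to $j\approx2N/5$, and this formula was conjectured for $j\ll N$ and large $K$. Bifurcations and stability for these frequencies were later analyzed in Ref. [5].

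In Ref. [6], the number of isolated equilibria under arbitrary coupling was bounded by $\binom{2N-2}{N-1}$. In Ref. [7], a count of complex roots and a family of examples gave

$$
2^N-D_N\le M_N\le 2^N-2,\qquad D_N=\binom{2m}{m},\quad m=\lfloor N/2\rfloor,
$$

and the lower bound was conjectured to be the truth. That paper allows rank-one coupling matrices, whereas our results concern only the uniform model (1). The first nontrivial case, $M_4=10$, was conjectured in Ref. [8] and established by computer in Ref. [9]. To our knowledge, no case with $N\ge5$ has been settled.

We prove $M_N=2^N-D_N$ for all even $N$ (Theorem 1), treat odd $N$ (Theorem 2), and prove the index conjecture with its sharp range (Theorem 3). The equilibria are the zeros of $2^N$ functions of one variable. We compare each function with a piecewise linear one, and we count the zeros of all the piecewise linear functions together by an exact identity.

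*Scalar Reformulation and Setup.* – The following reduction is classical [1, 7, 10]. Put

$$
w=\max_i|\omega_i|,\qquad \nu_i=\frac{\omega_i}{w},\qquad \beta_i=\sqrt{1-\nu_i^2},\qquad \delta=\frac{Nw}{K},
$$

and label the oscillators so that $0=\beta_1\le\dots\le\beta_N$.

Rotate an equilibrium so that $\sum_je^{\mathrm i\theta_j}=R\ge0$. The equations become $R\sin\theta_i=\delta\nu_i$. Hence $R=\delta\sqrt{1+t^2}$ for some $t\ge0$, and

$$
\sin\theta_i=\frac{\nu_i}{\sqrt{1+t^2}},\qquad \cos\theta_i=\sigma_i\frac{\sqrt{t^2+\beta_i^2}}{\sqrt{1+t^2}} \tag{2}
$$

for some $\sigma\in\{\pm1\}^N$. The condition $\sum_i\cos\theta_i=R$ says that $t$ is a zero of

$$
F_\sigma(t)=\sum_{i=1}^N\sigma_i\sqrt{t^2+\beta_i^2}-c-\delta t^2, \tag{3}
$$

where $c=\delta$. We give the constant $c>0$ its own name because it will be perturbed. Conversely, every zero $t\ge0$ gives an equilibrium through (2). Distinct pairs $(\sigma,t)$ with $t>0$ give distinct equilibria.

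Let $z_\sigma$ be the number of positive zeros of $F_\sigma$, counted with multiplicity. The comparison function is

$$
h_\sigma(\tau)=\sum_{i=1}^N\sigma_i\max(\tau,\beta_i)-c .
$$

Write $\beta_{N+1}=\infty$ and

$$
S_k=\sum_{i\le k}\sigma_i,\qquad Q_k=\sum_{i\le k}\sigma_i\beta_i^2,\qquad a_k=\sum_{i>k}\sigma_i\beta_i-c .
$$

Then $h_\sigma(\tau)=S_k\tau+a_k$ on $(\beta_k,\beta_{k+1})$. Let $n_\sigma$ be the number of sign changes of $h_\sigma$ on $(0,\infty)$, increased by one if $S_N>0$. The symbols $\mathbb P$ and $\mathbb E$ refer to a uniformly random $\sigma$. Put $p_k=\mathbb P(S_k=0)$, with $p_0=1$. This probability vanishes for odd $k$ and decreases along even $k$.

*Sign-Counting Methods.* – For a single sum of square roots there are zero bounds linear in the number of terms [11]. We need a bound below one zero per function on average. Our starting point is Laguerre's form of Descartes' rule of signs [12].

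**Rule of signs.** *Let $q$ be continuous and piecewise polynomial on $[0,\infty)$, nonzero for large $\tau$, with $v$ sign changes. Let $\lambda>0$ and $d\ge0$, and suppose that*

$$
\Phi(s)=\int_0^\infty\frac{q(\tau)\,d\tau}{(s+\tau^2)^\lambda}-d
$$

*converges absolutely for $s>0$. If $d>0$ and $q$ is eventually positive, then $\Phi$ has at most $v+1$ positive zeros, counted with multiplicity. Otherwise it has at most $v$.*

*Proof.* Let $v=0$. If $q\le0$, then $\Phi<0$. If $q\ge0$, then $\Phi'<0$, and $\Phi>0$ when $d=0$. If $q$ changes sign at $\tau_0$, use

$$
\frac{d}{ds}\big[(s+\tau_0^2)^\lambda\Phi(s)\big]
=\lambda(s+\tau_0^2)^{\lambda-1}\left[\int_0^\infty\frac{(\tau^2-\tau_0^2)q(\tau)\,d\tau}{(s+\tau^2)^{\lambda+1}}-d\right].
$$

The new numerator has $v-1$ sign changes and the same eventual sign. Rolle's theorem completes the induction. ∎

**Lemma 1.** *For every $\sigma$, $z_\sigma\le n_\sigma$.*

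*Proof.* Splitting the integral at $\tau=\beta$ gives

$$
\int_0^\infty\frac{t^2\max(\tau,\beta)}{(t^2+\tau^2)^{3/2}}\,d\tau
=\frac{\beta^2}{\sqrt{t^2+\beta^2}}+\frac{t^2}{\sqrt{t^2+\beta^2}}=\sqrt{t^2+\beta^2}.
$$

The kernel $t^2(t^2+\tau^2)^{-3/2}$ has integral one. Therefore, with $s=t^2$,

$$
\frac{F_\sigma(t)}{s}=\int_0^\infty\frac{h_\sigma(\tau)\,d\tau}{(s+\tau^2)^{3/2}}-\delta. \tag{4}
$$

Since $c>0$, the function $h_\sigma$ is eventually positive if $S_N>0$ and eventually negative otherwise. Apply the rule of signs. ∎

The special case in which every $S_k\le0$, so that there are no zeros, appears in Ref. [7].

Call the parameters *generic* if $0=\beta_1<\dots<\beta_N$ and $c$ is not an integer combination of the $\beta_i$. Then $h_\sigma$ has finitely many zeros, each is a sign change, and none is a breakpoint.

**Lemma 2.** *Arbitrarily close to the given values there are generic $c,\beta_2,\dots,\beta_N$ for which $\sum_\sigma z_\sigma\ge\mathcal N(K,\Omega)$.*

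*Proof.* Since $\beta_1=0$, we can absorb $\sigma_1$ into the sign of $t$. This joins the functions (3) in pairs into $2^{N-1}$ continuous functions on $\mathbb R$. Together they have at least $\mathcal N(K,\Omega)$ zeros, and finitely many by Lemma 1.

Replace $c=\delta$ by $\delta\pm\varepsilon$ with $\varepsilon$ small. Near a zero at which the sign changes, both perturbations have a sign change. Near any other zero, one of them has two. So one of the two perturbations has at least $\mathcal N(K,\Omega)$ sign changes in total. These persist under a sufficiently small generic change of $\beta_2,\dots,\beta_N$, after which none lies at $t=0$. ∎

The next identity is the central step.

**Lemma 3.** *For generic parameters,*

$$
\mathbb E\,n_\sigma=1-p_N-\frac12\sum_{k=2}^Np_{k-1}\,\mathbb P(|a_k|<\beta_k). \tag{5}
$$

*Proof.* Put $u_k(\tau)=\mathbb P(|S_k|\tau>|a_k|)$. The function $h_\sigma$ vanishes in $(\beta_k,\beta_{k+1})$ exactly when $S_ka_k<0$ and $|a_k/S_k|$ lies in that interval. The variable $S_k$ is symmetric and independent of $a_k$, so this event has probability $\frac12[u_k(\beta_{k+1})-u_k(\beta_k)]$.

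Now $u_1(0)=0$ and $u_N(\infty)=1-p_N$. Summing over $k$ and adding $\mathbb P(S_N>0)=\frac12(1-p_N)$, we get

$$
\mathbb E\,n_\sigma=1-p_N-\frac12\sum_{k=2}^N\big[u_k(\beta_k)-u_{k-1}(\beta_k)\big].
$$

Condition on $x=|a_k|/\beta_k$, which is not an integer, and let $T(y)=\mathbb P(S_{k-1}>y)$. We have $S_k=S_{k-1}+\sigma_k$ and $a_{k-1}=a_k+\sigma_k\beta_k$. The conditional values of $u_k(\beta_k)$ and $u_{k-1}(\beta_k)$ are therefore

$$
T(x-1)+T(x+1)\qquad\text{and}\qquad T(|x-1|)+T(x+1).
$$

Their difference is $0$ if $x>1$, and it is $p_{k-1}$ if $x<1$. ∎

For odd $N$ we also need two situations in which Lemma 1 overcounts. Call a zero $\tau\in(\beta_k,\beta_{k+1})$ of $h_\sigma$ *marked* if $|S_k|=1$ and $S_kQ_k>\tau^2$. Let $\ell_\sigma$ be the number of marked zeros.

**Lemma 4.** *For generic parameters:*

*(a) $z_\sigma\le n_\sigma-2\ell_\sigma$.*

*(b) If $S_N=1$, $c>\beta_N$ and $2c\delta>1$, then $z_\sigma\le n_\sigma-2$.*

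*Proof.* Let $v$ be the number of zeros of $h_\sigma$. They cut $(0,\infty)$ into $v+1$ intervals.

(a) Put $f(\tau)=\int_0^\tau h_\sigma$. On $(\beta_k,\beta_{k+1})$ it equals $\frac12S_k\tau^2+a_k\tau+\frac12Q_k$, and it has the same eventual sign as $h_\sigma$. Integration by parts turns (4) into

$$
\frac{F_\sigma(t)}s=\int_0^\infty\frac{3\tau f(\tau)\,d\tau}{(s+\tau^2)^{5/2}}-\delta .
$$

The function $f$ is monotone on each of the $v+1$ intervals. It has no zero in the first, since $f(0)=0$. At a marked zero, $f=\frac12(Q_k-S_k\tau^2)$ has the sign of $f''=S_k$. Thus $|f|$ is positive there and increases away from that point throughout both adjacent intervals. These two intervals contain no zero of $f$. Neither is the first interval, and neither is adjacent to another marked zero. So $f$ has at most $v-2\ell_\sigma$ sign changes, and the rule of signs applies.

(b) Put $g(\tau)=\int_\tau^\infty h_\sigma(r)r^{-3}dr-\delta$. Then $\tau^2g$ is piecewise quadratic, and integration by parts turns (4) into

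$$
\frac{F_\sigma(t)}{s^2}=\int_0^\infty\frac{3\tau^2g(\tau)\,d\tau}{(s+\tau^2)^{5/2}} .
$$

The function $g$ is monotone on each of the $v+1$ intervals. The last zero of $h_\sigma$ is $\tau=c$, where $g$ has a local maximum of value $1/(2c)-\delta<0$. Hence $g<0$ on the last two intervals. The rule of signs with $d=0$ gives $z_\sigma\le v-1=n_\sigma-2$. ∎

*Results for even $N$.* – Here the term $p_N$ in (5) determines the maximum.

**Theorem 1.** *For every even $N\ge2$,*

$$
M_N=2^N-\binom{N}{N/2}.
$$

*Proof.* Lemmas 1–3 give

$$
\mathcal N(K,\Omega)\le2^N\,\mathbb E\,n_\sigma\le2^N(1-p_N)=2^N-\binom N{N/2}.
$$

The example of Ref. [7] attains this value. Give half of the oscillators frequency $1$ and half frequency $-1$, and take $\delta<1$. Then $F_\sigma(t)=S_Nt-\delta(1+t^2)$ has two positive zeros whenever $S_N>0$, which holds for $\frac12(2^N-D_N)$ sign vectors. ∎

For instance, $M_6=44$, $M_8=186$ and $M_{18}=213{,}524$. The case $N=4$ recovers the result of Ref. [9] without computation.

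*Results for odd $N$.* – Now $p_N=0$, and the saving must come from the sum in (5) or from Lemma 4.

**Theorem 2.** *Let $N=2m+1\ge3$. Then $\mathcal N(K,\Omega)\le2^N-D_N$, except possibly when all of the following hold:*

$$
N\ge9,\qquad \min_i|\omega_i|\ge\frac w{\sqrt2},\qquad \sqrt2\le\frac K{Nw}<11. \tag{6}
$$

*In all cases, $2^N-D_N\le M_N\le2^N-D_N/64$.*

In particular, $M_5=26$ and $M_7=108$. The bound $2^N-D_N$ also holds at every coupling for every symmetric list of frequencies, since such a list contains zero.

*Proof.* For the lower bound, add a zero frequency to the preceding example [7]. Then

$$
F_\sigma(t)=S_{2m}t+\sigma_N\sqrt{1+t^2}-\delta(1+t^2).
$$

For small $\delta$ there is a positive zero whenever $\sigma_N=1$, and there are two whenever $\sigma_N=-1$ and $S_{2m}>0$. This gives $2^N-D_N$ equilibria.

For the upper bounds, pass to generic parameters by Lemma 2. Put $p=p_{2m}$ and $\Delta=1-\mathbb E z_\sigma$. Since $D_N=2^Np/2$, we must show that $\Delta\ge p/2$ outside (6), and that $\Delta\ge p/128$ always.

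*Step 1: reduction to $\beta_N\le\delta\le1/\sqrt2$.* If $c<\beta_N$, the term $k=N$ of (5) gives $\Delta\ge p/2$, because $a_N=-c$. If $c>\beta_N$ and $\delta>1/\sqrt2$, Lemma 4(b) gives $\Delta\ge2\,\mathbb P(S_N=1)\ge p$.

We may therefore assume that $c>\beta_N$ after the perturbation, and that $\beta_N\le\delta\le1/\sqrt2$ before it. Then $|\nu_i|\ge\sqrt{1-\delta^2}\ge1/\sqrt2$ for every $i$. Put $d_i=1-|\nu_i|$. Since $\sum_i\nu_i=0$, the number

$$
\sum_i d_i\operatorname{sgn}\nu_i=\sum_i\operatorname{sgn}\nu_i
$$

is an odd integer, so $\sum_id_i\ge1$. From $\beta_i^2=(1+|\nu_i|)d_i$ we obtain

$$
B:=\sum_i\beta_i^2\ge1+\sqrt{1-\delta^2}.
$$

Thus, for a small enough perturbation,

$$
B>3.4c^2,\qquad\text{and}\qquad B>241c^2\ \text{ if }\delta\le1/11. \tag{7}
$$

*Step 2: $N\le7$.* At least $m+1$ frequencies have the same sign, so $(m+1)/\sqrt2\le m$. This excludes $N=3,5$.

For $N=7$ the frequencies must split by sign into a set $I$ of four and a set $I'$ of three. With $\eta=\sum_{I'}d_i$ we have $\sum_Id_i=1+\eta$, and hence $\eta<0.2$. Before the perturbation, $1.7d_i\le\beta_i^2\le\min(2d_i,\frac12)$. Consider the twelve sign vectors with one minus sign in $I$ and two in $I'$. Each has $S_7=1$ and

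$$
Q_7\ge1.7(1+\eta)-1-2\eta>0.6>c^2 .
$$

The inequality $Q_7>c^2$ survives the perturbation, so each has a marked zero at $\tau=c$. Lemmas 3 and 4(a) give $\sum_\sigma z_\sigma\le2^7-24<2^7-D_7$.

*Step 3: a lower bound on $\Delta$.* Let $N\ge9$. For odd $k$ with $3\le k\le N$, define

$$
\gamma_k=\sqrt{\beta_k^2+\beta_{k-1}^2},\qquad G_k=\{|a_k|<\min(\beta_{k+1},\gamma_k)\},
$$

and let $W$ be the sum of the probabilities $\mathbb P(G_k)$. We claim that

$$
\Delta\ge pW/8. \tag{8}
$$

Lemmas 3 and 4(a) give

$$
\Delta\ge\frac p2\sum_{k\text{ odd}}\mathbb P(|a_k|<\beta_k)+2\,\mathbb E\ell_\sigma .
$$

Condition on a value of $a_k$ for which $G_k$ holds. If $|a_k|<\beta_k$, it contributes $p/2$ to the first term. Otherwise $\tau=|a_k|$ lies in $(\beta_k,\beta_{k+1})$. Put $\epsilon=-\operatorname{sgn}a_k$ and consider the event

$$
\sigma_k=\sigma_{k-1}=-\sigma_1=\epsilon,\qquad \sum_{i=2}^{k-2}\sigma_i=0,\qquad \epsilon\sum_{i=2}^{k-2}\sigma_i\beta_i^2\ge0 .
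$$

By symmetry its probability is at least $p_{k-3}/16\ge p/16$. On this event $S_k=\epsilon$ and $S_kQ_k\ge\gamma_k^2>\tau^2$, so $\tau$ is a marked zero. The contribution to the second term is at least $p/8$. Different values of $k$ give zeros in different intervals, which proves (8).

*Step 4: an inequality for $W$.* Regard $a_N=-c,\ a_{N-1},\dots,a_1$ as a random walk with decreasing step lengths. The discrete Tanaka identity reads

$$
e_k:=\mathbb E|a_{k-1}|-\mathbb E|a_k|=\mathbb E(\beta_k-|a_k|)_+
=2\,\mathbb E\big[|a_{k-1}|\,\mathbf 1_{\{a_{k-1}a_k<0\}}\big].
$$

Both equalities follow by averaging over $\sigma_k$. Szarek's inequality [13] states that a sum with independent uniform signs satisfies $\mathbb E|\sum_i\pm b_i|\ge(\frac12\sum_ib_i^2)^{1/2}$. Giving $c$ a random sign does not change $\mathbb E|a_1|$, so

$$
\sum_{k=2}^Ne_k=\mathbb E|a_1|-c\ge\sqrt{(B+c^2)/2}-c .
$$

We now bound this sum from above. First, $e_N=0$ because $c>\beta_N$. Call an even index $j$ a *drop* if $j=2$ or $\gamma_{j-1}<\beta_j$. Let $k$ be odd with $3\le k\le N-2$. The event $|a_k|<\beta_k$ implies $G_k$. If $k+1$ is not a drop, so does the event $a_ka_{k+1}<0$. Hence

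$$
e_k+e_{k+1}\mathbf 1_{\{k+1\text{ not a drop}\}}
\le\mathbb E\Big[\mathbf 1_{G_k}\big((\beta_k-|a_k|)_++2|a_k|\big)\Big]\le2\beta_{k+1}\mathbb P(G_k).
$$

For a drop $j$ we use $e_j\le\beta_j\mathbb P(|a_j|<\beta_j)$. This probability is at most $1/2$, because the two values $a_{j+1}\pm\beta_{j+1}$ are more than $2\beta_j$ apart. A drop $j\ge4$ satisfies $\beta_{j-2}<\beta_j/\sqrt2$. So the numbers $\beta_j$ at the drops sum to less than $3.42$ times the largest of them. Altogether,

$$
\sqrt{(B+c^2)/2}-c\le b\,(2W+3.42\rho) \tag{9}
$$

with $(b,\rho)=(\beta_{N-1},\frac12)$.

If $\beta_N+\beta_{N-1}+\beta_{N-2}\le c$, then (9) also holds with $(b,\rho)=(\beta_{N-3},\frac38)$. Indeed, in this case $e_{N-1}=e_{N-2}=0$. For $j\le N-3$, the sum $a_j$ contains three steps longer than $\beta_j$. At most three of their eight signed sums lie in any open interval of length $2\beta_j$ [14].

*Step 5: conclusion.* If $\delta\le1/11$, then (7), (9) and $b<c$ give $10<2W+1.71$. So $W>4$, and (8) gives $\Delta\ge p/2$. This proves the bound $2^N-D_N$ outside (6).

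It remains to show that $W\ge1/16$ in general. If $\gamma_N>c$, then $G_N$ is certain. Assume $\gamma_N\le c$. With probability $1/4$ we have $\sigma_N=\sigma_{N-1}=1$, and then

$$
a_{N-2}=x:=\beta_N+\beta_{N-1}-c\le(\sqrt2-1)c .
$$

If this value satisfies $G_{N-2}$, then $W\ge1/4$. If it does not, there are two cases.

If $x<0$, then $|x|\ge\beta_{N-2}$, so the three longest steps sum to at most $c$. Inequality (9) with $b\le c/3$ and $\rho=3/8$ gives $3(\sqrt{2.2}-1)\le2W+1.29$. Hence $W>1/16$.

If $x>0$, then $x<\beta_{N-1}$, so the failure of $G_{N-2}$ means $\gamma_{N-2}\le x$. Step 4 used only the decreasing step lengths and a starting distance exceeding the first step. We may therefore apply it to the rest of the walk, started at $x$. Its squared step lengths sum to $B-\gamma_N^2>2.4c^2>13x^2$, and $b=\beta_{N-3}\le x/\sqrt2$. The corresponding sum $W'$ of conditional probabilities satisfies $\sqrt2(\sqrt7-1)\le2W'+1.71$. Hence $W\ge W'/4>1/16$. ∎

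Since $D_N=\Theta(2^N/\sqrt N)$, Theorems 1 and 2 give $M_N=2^N-\Theta(2^N/\sqrt N)$.

*Results for the indices.* – We return to the unperturbed parameters, with $c=\delta$. For $t>0$ the next lemma is a form of the index theorem of Ref. [15].

**Lemma 5.** *Suppose that exactly $j$ of the cosines in (2) are negative. If $t>0$, the equilibrium has index $j$ when $F_\sigma'(t)\le0$, and index $j+1$ when $F'_\sigma(t)>0$. If $t=0$, it has index $j+1$.*

*Proof.* Let $U$ have rows $(\cos\theta_i,\sin\theta_i)$, and let $\Lambda=R\operatorname{diag}(\cos\theta_i)$. The Jacobian is $-\frac KN(\Lambda-UU^T)$. By taking a Schur complement, the index equals the number of negative eigenvalues of

$$
\begin{pmatrix}\Lambda&U\\U^T&I_2\end{pmatrix}.
$$

If $t>0$, eliminating $\Lambda$ contributes $j$ negative eigenvalues and leaves

$$
I_2-U^T\Lambda^{-1}U=\operatorname{diag}\big(0,\,-F_\sigma'(t)/(\delta t)\big).
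$$

If $t=0$, eliminate only the nonzero entries of $\Lambda$. The remaining matrix vanishes outside its last row and column, and it has an off-diagonal entry $\sin\theta_1=\pm1$. It therefore has exactly one negative eigenvalue. ∎

Let $F_j$ and $h_j$ belong to the sign vector whose minus signs occupy the last $j$ places. When $\sum_i\beta_i>\delta$, let $J$ be the largest $j$ such that

$$
F_j(0)=h_j(0)=\sum_{i\le N-j}\beta_i-\sum_{i>N-j}\beta_i-\delta>0 .
$$

**Theorem 3.** *(a) For any frequencies and coupling with $\sum_i\beta_i>\delta$, and for $0\le j\le J$, exactly $\binom Nj$ equilibria have index $j$.*

*(b) Take the equidistant frequencies $-1+(2i-1)/N$, $i=1,\dots,N$, and fix $K>4/\pi$. For all large $N$, the number of equilibria of index $j$ equals $\binom Nj$ for $j\le J+1$ and exceeds it for $j=J+2$. Moreover $J/N\to\alpha(K)$, where $\alpha=\alpha(K)\in(0,\frac12)$ solves*

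$$
\arcsin\alpha+\alpha\sqrt{1-\alpha^2}=\frac\pi4-\frac1K .
$$

*Proof.* (a) Since $h_J(0)>0$, we have $J<N/2$, and all slopes of $h_J$ are positive. Let $\sigma$ have $j\le J$ minus signs. Then $h_\sigma\ge h_J>0$, so $n_\sigma=1$. Also $F_\sigma(0)>0$ and $F_\sigma(t)\to-\infty$. By Lemma 1, $F_\sigma$ has exactly one zero, and $F'_\sigma<0$ there. By Lemma 5 this equilibrium has index $j$.

Every other equilibrium has more than $J$ negative cosines, as one sees by assigning plus signs to the vanishing cosines. Its index is therefore at least $J+1$, and at least $J+2$ if $t=0$.

(b) Here $\delta=(N-1)/K$. Fix $t$ and put $r=(1+t^2)^{-1/2}$. If $j/N\to\alpha$, Riemann sums give

$$
\frac{r^2F_j(t)}N\longrightarrow\Psi(r,\alpha)=\int_0^r\sqrt{1-y^2}\,dy-2\int_0^{\alpha r}\sqrt{1-y^2}\,dy-\frac1K .
$$

The function $\Psi(1,\cdot)$ is strictly decreasing and vanishes at $\alpha(K)$. Hence $J/N\to\alpha(K)$.

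At $\alpha=\alpha(K)$ we have $\partial_r\Psi(1,\alpha)=-2\alpha\sqrt{1-\alpha^2}<0$. So there is a fixed $t_*>0$ with $F_{J+2}(t_*)>0$ for all large $N$. If $\sigma$ has $j\le J+2$ minus signs, then $F_\sigma\ge F_{J+2}$. Thus $F_\sigma$ changes from positive to negative at some point beyond $t_*$, which gives an equilibrium of index $j$.

Now let $\sigma$ have $J+1$ minus signs, the first in place $i$. For large $N$ all slopes of $h_J$ are at least $2$, because $\beta_1=\beta_2=0$ and $N-2J\ge2$. For $\tau\ge\beta_i$, changing $\sigma_i$ to $+1$ shows that

$$
h_\sigma(\tau)\ge h_J(\tau)-2\tau>0 .
$$

For $\tau<\beta_i$ the function $h_\sigma$ is increasing. Hence $n_\sigma\le2$. It follows that the positive zeros of $F_\sigma$ are simple and that exactly one has negative derivative. Together with the proof of (a), this gives exactly $\binom N{J+1}$ equilibria of index $J+1$.

The sign vectors with $J+2$ minus signs give at least $\binom N{J+2}$ equilibria of index $J+2$. In addition, $F_{J+1}(0)\le0<F_{J+1}(t_*)$. So $F_{J+1}$ vanishes at $t=0$ or has a positive zero with positive derivative. By Lemma 5, either gives one more equilibrium of index $J+2$. ∎

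Theorem 3 proves the conjecture of Ref. [4], and it does so at every coupling above the large-$N$ locking threshold $4/\pi$. As $K\to\infty$, $\alpha(K)$ increases to about $0.404$, which accounts for the ratio $2/5$ observed there. For $N=100$, the estimate $\sum_i\beta_i\ge\sum_i\beta_i^2>65$ gives $J\ge5$ whenever $K\ge2$. This confirms the $\binom{100}5=75{,}287{,}520$ equilibria of index $5$ predicted in Ref. [4].

The exact value of $M_N$ for odd $N\ge9$ remains open. We expect it to be $2^N-D_N$, and by Theorem 2 only the parameters in (6) remain to be treated.
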